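\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{context}[thm]{Context}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}\newcommand{\bP}{\mathbb{P}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bZ}{\mathbb{Z}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}
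\newcommand{\cZ}{\mathcal{Z}}\newcommand{\fg}{\mathfrak{g}}\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fS}{\mathfrak{S}}\newcommand{\git}{/\!/}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{A short proof of the structure theorem for gauged maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Fernandez Herrero constructed a $\Theta$-stratification of the stack of gauged maps from a smooth projective curve to a projective-over-affine $G$-scheme, and a moduli space of semistable maps with proper Hitchin morphism. We give a short proof of their theorem, over any Noetherian base and for possibly disconnected $G$. The numerical invariant is controlled by a single vector bundle, and the boundedness statements reduce to elementary inequalities for its subbundles. When there are marked points, their stability parameters must be assumed small. We give an explicit bound, and an example showing that the theorem is false without one.
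\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector bundle on a smooth projective curve $C$ is built from semistable bundles in a canonical way, and semistable bundles have projective moduli spaces. Halpern-Leistner and Fernandez Herrero \cite{HF} extended this picture to \emph{gauged maps}, that is, to principal $G$-bundles $E$ with a section of an associated bundle $E(X)\to C$. The purpose of this paper is to give a simpler proof of their result.

We begin with the basic case. The ground field is algebraically closed of characteristic $0$, the group $G$ is connected and reductive, and $X$ is an affine $G$-scheme of finite type. Gauged maps then form the stack $\cM(X/G)=\Map(C,X/G)$.

\subsection{The stratification}
Fix a representation $V$ on which the derived group acts with finite kernel, a rational character $\chi$, and an invariant rational quadratic norm on cocharacters. A filtration $f$ of a gauged map is a map from $\Theta=\bA^1/\Gm$ to $\cM(X/G)$. It is given at the generic point of $C$ by a cocharacter $\lambda$, and one sets
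\[
\mu(f)=\frac{\sum_i i\deg\gr^iE(V)+\langle\chi,\lambda\rangle}{\|\lambda\|}.
\]

\begin{thm}[{\cite[Thm.~1.2]{HF}}]\label{T:intro}
The invariant $\mu$ defines a $\Theta$-stratification of $\cM(X/G)$. The connected components of the semistable locus have good moduli spaces, and these are proper over $X\git G$. Every connected component of the center of a stratum is a connected component of the $\chi'$-semistable locus in $\cM(X^\lambda/L_\lambda)$, for some cocharacter $\lambda$ with centralizer $L_\lambda$ and fixed locus $X^\lambda$, and some rational character $\chi'$ of $L_\lambda$.
\end{thm}

As in \cite{HF}, we apply the general criterion of \cite{HL}, recalled in Theorem~\ref{T:criterion}. Its hypotheses are monotonicity, HN boundedness, boundedness of the semistable locus, and a valuative criterion. Verifying them is the substance of the theorem. We verify all four, and use no result proved in \cite{HF}.

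\subsection{Monotonicity}
We keep the idea of taking a closure in a space of modifications of a bundle. One Quot scheme suffices, formed with any faithful representation. We pass from that representation to $V$ by a numerical identity (Lemma~\ref{L:linear}). This replaces the stack of rational maps, the reduction to groups $\GL_N\times H$, and the study of $\Bun_G$ under isogenies in \cite[\S3, App.~A]{HF}.

\subsection{HN boundedness}
The main simplification is here. A filtration is a weighted flag in a vector bundle. If we keep the flag and move the weights within a cone from a fixed finite list, we still have a filtration of the gauged map. Maximize $\mu$ on this cone. On the face containing the maximum, the triangle inequality turns the obvious upper bound for $\mu$ into a lower bound, and a lower bound makes the flag bounded. This replaces the reduction to connected groups, the compactification of $X$, the wall-crossing, and the comparison of degeneration fans in \cite[\S4, App.~B]{HF}.

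\subsection{Boundedness of the strata}
In characteristic $0$, the Harder--Narasimhan filtration of the underlying vector bundle, weighted by its slopes, is always a filtration of the gauged map. It is usually not the optimal one, but evaluating $\mu$ on it bounds the semistable locus and all strata at once. In \cite[\S5]{HF} this step uses Schmitt's boundedness theorem \cite{Sch} and a classification of the strata.

\subsection{Full generality}
Now let $C\to\cB$ be a family of curves over a stack of finite type over a Noetherian scheme $S$. Let $G$ be a smooth geometrically reductive $S$-group, and let $X$ be projective over an affine $G$-scheme $A$. The stack $\cM=\cM^G_n(X)$ of $n$-marked gauged maps and its numerical invariant $\mu$ are recalled in Section~\ref{S:prelim}. Each marked point carries a stability parameter, and Definition~\ref{D:small} says when these are \emph{small}. The condition is vacuous if $n=0$.

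\begin{thm}[{cf.\ \cite[Thm.~1.7]{HF}}]\label{T:main}
Suppose that the marking parameters are small.
\begin{enumerate}
\item The invariant $\mu$ defines a weak $\Theta$-stratification of $\cM$. It is a $\Theta$-stratification if $S$ is a $\bQ$-scheme.
\item If $S$ is a $\bQ$-scheme, then $\cM^{\rm ss}$ has a relative good moduli space, separated and locally of finite type over $\cB$. Its connected components are proper over $\cH=(A\git G)\times_S\cB$.
\item Suppose also that $G$ is split and connected, $X=A$, $n=0$, and $\mu$ is as in Theorem~\ref{T:intro}. Then the connected components of the centers are as described there, and have good moduli spaces proper over $\cH$.
\end{enumerate}
\end{thm}

Theorem~\ref{T:intro} is a special case. The general statement in \cite{HF} is made with no bound on the marking parameters, and \cite[Thm.~5.1]{HF} allows irrational parameters. We do not prove it in that form, because it is false in both respects: see Example~\ref{E:counter} and Remark~\ref{R:rational}. In Example~\ref{E:counter} our bound is optimal except possibly for the endpoint. We do not claim that it is optimal for every target. It is used only for monotonicity.

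\subsection{Related work}\

\noindent\emph{Monotonicity.} The use of modifications of bundles comes from Heinloth \cite{He} and from \cite{HFJ,HF}. For vector bundles, the survey \cite[\S3.5]{AH} presents it with a single Quot scheme. Chen and Wang \cite[Prop.~3.7]{CW} treat certain linear targets by checking a specialization condition instead, and use \cite{Sch} for boundedness. Our smallness condition is the analogue of the usual restriction of parabolic weights to an alcove.

\smallskip
\noindent\emph{Boundedness.} Finite lists of cones of weights are a standard device in GIT \cite{Ke,Sch}. Optimizing the weights of a fixed parabolic reduction appears in \cite{GFZ}, and for $\Bun_G$ in \cite[\S4.1]{HF}. What we add is that a finer fan handles every target and every $G$ directly. Confronting a section with a canonical filtration goes back to \cite{RR}; see also \cite{Sch,CGLLZ}.

\smallskip
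\noindent\emph{Completeness and centers.} Lemma~\ref{L:lattice} is a case of the valuative criteria of \cite{DI,BIS}, and \cite{HF} quotes \cite{DI} at this point. We include a direct proof in the manner of Langton \cite{La} and Koll\'ar \cite{Ko}. The shifted character in Section~\ref{S:centers}, and the limit that produces it, are those of \cite[\S5.2]{HF}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}\

\noindent\textit{Bases.} $S$ is a Noetherian scheme, $\cB$ is a Noetherian stack of finite type over $S$, and $C\to\cB$ is a smooth projective family of geometrically connected curves with polarization $\cO_C(1)$. The letter $k$ denotes an algebraically closed field. A set of points of a stack is \emph{bounded} if it lies in a quasi-compact open substack.

\smallskip
\noindent\textit{Groups.} $G$ is a smooth affine $S$-group with reductive identity component $G_0$ and with $G/G_0$ finite. Representations are vector bundles on $S$, \emph{faithful} means that $G\to\GL(W)$ is a closed immersion, and $\bP(U)$ is the space of lines in $U$. If $N$ is the cocharacter lattice of a split maximal torus, we put
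\[
(w,w')_U=\sum_\beta\langle\beta,w\rangle\langle\beta,w'\rangle\qquad(w,w'\in N_\bR),
\]
where $\beta$ runs over the weights of $U$ with multiplicity. We fix a representation $V$ on which the derived group of $G_0$ acts with finite kernel. Thus $(\,,)_V$ is positive definite on the span of the coroots. We also fix a rational quadratic norm on graded points of $BG$. This is a conjugation invariant norm $\|\cdot\|$ on cocharacters, locally constant in families, which on each torus comes from a rational inner product $(\,,)_b$.

\smallskip
\noindent\textit{Target.} $A$ is an affine $G$-scheme of finite type over $S$, and $X\to A$ is an equivariant projective morphism with an equivariant very ample line bundle $L_{\rm amp}$. In \cite{HF}, $A$ is the affinization of $X$.

\smallskip
\noindent\textit{Filtrations.} The coordinate $t$ on $\Theta=\bA^1/\Gm$ has weight $-1$. A filtration of $x$ is a map $f$ from $\Theta_k$ with $f(1)\cong x$, and a graded point is a map from $(B\Gm)_k$. They form stacks $\Filt$ and $\Grad$. The \emph{multiples} of $f$ are its pullbacks under $t\mapsto t^m$. By the Rees construction, a vector bundle on $C_k\times\Theta$ is a vector bundle $F$ with a finite decreasing filtration by subbundles $F^{\ge i}$. A section of $F$ extends over $C_k\times\Theta$ if and only if it lies in $F^{\ge0}$. Over $k$, the filtrations of a point $a$ of $A/G$ are those given by cocharacters $\lambda$ for which $\lim_{t\to0}\lambda(t)a$ exists \cite[Thm.~1.4.8]{HL}.

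\smallskip
\noindent\textit{Hartogs' lemma.} A rational section of an affine morphism to a normal Noetherian scheme is regular if it is regular in codimension one. Such extensions are unique, so they preserve equivariance.

\subsection{The moduli of gauged maps}
A $T$-point of $\cM=\cM_n^G(X)$ is a $G$-bundle $E$ on $C_T$ and a stable map $u:(\tilde C,p_1,\dots,p_n)\to E(X)$, where $\tilde C$ has degree one over $C_T$ and the same genus. Since $\cO_{\tilde C}$ pushes forward to $\cO_{C_T}$, the map $\tilde C\to E(A)$ descends to a section of $E(A)$. This defines
\[
p:\cM\longrightarrow\cM(A/G)=\Map_\cB(C,A/G\times_S\cB).
\]
Evaluating invariant functions on the section gives the Hitchin morphism $\cM\to\cH$. We use three standard facts.

\begin{enumerate}
\item[(F1)] $\cM(A/G)$ is algebraic, locally of finite type, and has affine diagonal over $\cB$ \cite[Thm.~1.2]{HR}. If $W$ is faithful, then $\GL(W)/G$ is affine \cite[Thms.~9.4.1, 9.7.6]{Al}. Hence $A/G=A'/\GL(W)$, where $A'=\GL(W)\times^GA$ is affine of finite type. A point of $\cM(A/G)$ is then a vector bundle $F=E(W)$ with a section $s$ of $F(A')$, and $\cM(A/G)\to\Bun_{\GL(W)}$ is affine of finite type.
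\item[(F2)] The fiber of $p$ over a $T$-point is open and closed in the stack of stable maps to the projective $T$-scheme $E(X)\times_{E(A)}C_T$. Stable maps of fixed genus and degree form a proper stack with finite diagonal \cite[\S2]{AO}. So $p$ is proper with finite diagonal on each locus where $\deg u^*L_{\rm amp}$ is fixed.
\item[(F3)] A set of vector bundles of given rank on the fibers of $C$ is bounded if and only if their degrees are bounded and the degrees of their subsheaves are bounded above \cite[\S1.7]{HuL}.
\end{enumerate}

\begin{lem}\label{L:lift}
Let $x\in\cM(k)$. Every filtration of $p(x)$ has a multiple that lifts to a filtration of $x$.
\end{lem}
\begin{proof}
The filtration gives an equivariant projective $\bA^1$-scheme $P=\cE(X)\times_{\cE(A)}(C_k\times\bA^1)$. Embed it equivariantly in $\bP^r\times\bA^1$, where $\Gm$ acts on $\bP^r$ with weights $a_0,\dots,a_r$. The point $x$ is a stable map $u=[u_0:\dots:u_r]$ to the fiber over $1$. Put $m=(\deg u)!$. It is enough to extend $[t^{ma_0}u_0:\dots:t^{ma_r}u_r]$ to an equivariant family of stable maps over $\bA^1$. By flatness, this family will land in the pullback of $P$ under $t\mapsto t^m$ and have degree one over $C_k$.

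Let $D$ be a component of the normalization of $\tilde C$, and let $\zeta$ be a local coordinate at $y\in D$. Near $(y,0)\in D\times\bA^1$, the fractional base ideal is generated by the monomials $\zeta^{b_j}t^{ma_j}$, where $b_j\le\deg u$ is the order at $y$ of $u_j|_D\neq0$. Its normalized blowup is therefore \'etale locally a toric modification of the $(\zeta,t)$-plane. Each new ray is orthogonal to a difference of two exponents, so by the choice of $m$ it is spanned by $(i,1)$ for an integer $i$. The charts are surfaces $\{\zeta'\zeta''=t^{i'-i}\}$ and one plane with coordinates $(\zeta t^{-i},t)$. Thus the normalized blowup is an equivariant family of nodal curves on which the map is defined. The strict transforms of the lines $\{y\}\times\bA^1$ are disjoint sections of its smooth locus.

Glue these families along the sections that come from the nodes of $\tilde C$, and stabilize \cite[\S3]{BM}. Stabilization is canonical and commutes with base change, so the result is equivariant.
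\end{proof}

\subsection{Numerical invariants}
A graded point $g=(E,u,p_1,\dots,p_n)$ of $\cM$ gives a cocharacter $\lambda$ of $G$ at the geometric generic point of $C_k$, up to conjugacy. We call it the \emph{type} of $g$ and put $\|g\|=\|\lambda\|$. By (F2), $\lambda=0$ only if the grading is trivial. For a representation $U$ we put
\[
\ell_U(g)=\sum_i i\deg\gr^iE(U).
\]
By Riemann--Roch, $\ell_U=-\wt\cD(U)$, where $\cD(U)$ is the dual of the determinant of cohomology of $E(U)\otimes\frac12([\cO_C]+[K_C])$. Functions of graded points are evaluated on filtrations by restricting to $0\in\Theta$.

Fix equivariant rational line bundles $L_0,\dots,L_n$ on $X$, semiample over $S$. We call $L_1,\dots,L_n$ the \emph{marking parameters}. Let $p_0\in\tilde C$ be the generic point of $C_k$, and let $\ell_j(g)$ be minus the weight of $L_j$ at $u(p_j)$. In an equivariant family over $\bA^1$ or $\bP^1$, the bubbles lie over a fixed finite subset of $C_k$. So $p_0$ is also a section of such a family, defined over $k(C)$.

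Finally, fix a finite sum $\cL(\epsilon)=\sum_{i\ge1}\epsilon^i\cL_i$ of rational line bundles on $\cM$. We order $\bR[\epsilon]$ by taking $\epsilon$ small and positive. We require $\cL(\epsilon)$ to have positive degree on every complete curve that maps finitely to a fiber of $p$. The numerical invariant is
\[
\mu=\frac{\ell-\wt\cL(\epsilon)}{\|\cdot\|},\qquad\text{where}\quad\ell=\ell_V+\sum_{j=0}^n\ell_j .
\]
Its constant term is $\mu^0=\ell/\|\cdot\|$.

In the notation of \cite{HF}, $L_0=\delta_{\rm gen}L_{\rm gen}$, $L_j=\delta_{\rm mrk}L^{\rm mrk}_j$ and $\cL(\epsilon)=\epsilon\cL_{Cor}(\epsilon)$. The last choice is allowed, because its value at $\epsilon=1/m$, for $m\gg0$, is a positive multiple of Cornalba's ample line bundle \cite{Co} on a fiber of $p$. In Theorem~\ref{T:intro}, $p$ is an isomorphism, $\cL(\epsilon)=0$, and $L_0$ is the trivial bundle twisted by $-\chi$.

\begin{defn}\label{D:small}
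The marking parameters are \emph{small} if the following holds over each geometric point of $S$. For $1\le j\le n$ one can write $L_j=\delta_j\phi_j^*\cO(1)$, with $\delta_j\in\bQ_{\ge0}$ and $\phi_j:X\to\bP(U_j)$ equivariant, in such a way that
\[
(\,,)_V-\sum_{j=1}^n\delta_j(\,,)_{U_j}
\]
is positive definite on the span of the coroots.
\end{defn}

There is no condition on $L_0$. The condition is automatic if $G_0$ is a torus or if the marking parameters come from characters. It always holds after they are multiplied by a sufficiently small positive rational number, as one sees from Context~\ref{C:linear}.

\begin{rem}\label{R:rational}
The parameters must be rational. Take $G=\Gm^2$ with its standard representation and norm, $X$ a point, $\chi=(0,\sqrt2)$, and a bundle of degree $(1,0)$. Then $\mu(w)=(w_1+\sqrt2w_2)/\|w\|$ has no maximum on $\bZ^2\setminus0$.
\end{rem}

We next isolate the contribution of the center. Given a $G$-bundle $E$ on $C_k$, choose a component $C'$ of the \'etale cover $E/G_0$. Over $C'$, the bundle $E$ reduces to a $G_0$-bundle $E'$. Let $z=z(E)$ be the rational central cocharacter of $G_{0,k}$ such that
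\[
\langle\psi,z\rangle=\deg E'(\psi)/\deg(C'/C_k)\quad\text{for all characters $\psi$ of $G_{0,k}$.}
\]
Changing $C'$ conjugates $z$ by an element of $G(k)$, so $\|z(E)\|$ is well defined. It is locally constant in families, since \'etale locally $G_0$ is split and $E/G_0$ is a disjoint union of families of connected curves. Hence the conditions
\[
\|z(E)\|\le e,\qquad|\deg u^*L_{\rm amp}|\le e
\]
define open and closed substacks $\cM_e$ that exhaust $\cM$. By (F1) and (F2), $\cM_e\to\Bun_{\GL(W)}$ is of finite type for faithful $W$.

Suppose that $S$ is connected and $G_0$ is split. The group $G$ permutes the simple factors of the adjoint group of $G_0$. Summing their Lie algebras over each orbit gives representations $\fg_1,\dots,\fg_r$ of $G$, and a decomposition $N_\bQ=N_0\oplus N_1\oplus\dots\oplus N_r$ with $N_0$ central. For any representation $U$ of $G$, Weyl invariance shows that this decomposition is orthogonal for $(\,,)_U$. It also shows that $(\,,)_U=c_i(U)(\,,)_{\fg_i}$ on $N_i$ for $i\geq 1$, with $c_i(U)\in\bQ$. We have $c_i(V)>0$.

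\begin{lem}\label{L:linear}
Let $g$ be a graded point, and let $\Gm$ act on $E'$ through $\lambda\in N$. Then
\[
\ell_U(g)=\sum_{i=1}^rc_i(U)\,\ell_{\fg_i}(g)+(z,\lambda)_U .
\]
\end{lem}
\begin{proof}
The grading reduces $E'$ to the centralizer of $\lambda$ in $G_0$. After replacing $C'$ by a finite cover, it reduces further to a Borel subgroup of this centralizer. Let $d\in N_\bQ$ be the degree of that reduction divided by $\deg(C'/C_k)$. Then $E'(U)$ is an iterated extension of line bundles of weight $\langle\beta,\lambda\rangle$ and normalized degree $\langle\beta,d\rangle$. Hence $\ell_U(g)=(d,\lambda)_U$ for every $U$. The component of $d$ in $N_0$ is $z$, and the formula follows.
\end{proof}

\subsection{Generalities on \texorpdfstring{$\Theta$}{Theta}-stratifications}
A point is \emph{unstable} if it has a filtration with $\mu>0$, and an \emph{HN filtration} is then one that maximizes $\mu$. Let $\cM_{\le c}$ be the set of points all of whose filtrations have $\mu\le c$. One says that $\mu$ \emph{defines a weak $\Theta$-stratification} if three conditions hold. HN filtrations exist and are unique up to scaling. Each $\cM_{\le c}$, $c\ge0$, is open. The HN filtrations with $\mu=c$, suitably scaled, form an open and closed substack $\cS_c\subset\Filt(\cM_{\le c})$ that is finite and radicial over $\cM_{\le c}$. For a \emph{$\Theta$-stratification}, $\cS_c\to\cM_{\le c}$ must be a closed immersion. The \emph{center} of $\cS_c$ is the open substack of $\Grad(\cM)$ of graded points whose split filtration lies in $\cS_c$.

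The next two definitions are from \cite{HL}, in the formulation of \cite[\S2.4]{HF}.

\begin{defn}\label{D:monotone}
Let $R$ be a complete discrete valuation ring over the base, with uniformizer $\varpi$. Let $Y$ be $\Spec R[t]$, resp.\ $\Spec R[t,t']/(tt'-\varpi)$, with $t$ and $t'$ of weights $-1$ and $1$. Let $\fo$ be the closed fixed point and $Y^\circ=Y\setminus\fo$. Then $\mu$ is \emph{strictly $\Theta$-monotone}, resp.\ \emph{strictly $S$-monotone}, if for every $\varphi:Y^\circ/\Gm\to\cM$ over $R$ the following hold, possibly after a finite extension of $R$. (We exclude the trivial case in which $\varphi$ factors through $\Spec R$.)
\begin{enumerate}
\item There is an integral stack $\cW$, proper with finite relative inertia over $Y/\Gm$, and isomorphic to it over $Y^\circ$.
\item $\varphi$ extends to a morphism $\cW\to\cM$ with quasi-finite relative inertia.
\item Let $\Gm$ act nontrivially on $\bP^1_k$, so that general points flow to $0$ as $t\to0$. Let $\bP^1_k/\Gm\to\cW$ be finite over the geometric fiber of $\cW$ above $\fo/\Gm$, and cover a map $B\Gm\to\fo/\Gm$ of positive degree. Then the graded points at $0$ and $\infty$ satisfy $\mu(\infty)>\mu(0)$.
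\end{enumerate}
\end{defn}

\begin{defn}
The invariant $\mu$ is \emph{HN bounded} if for each bounded set $\fS$ of geometric points there is a bounded set $\fS'$ with the following property. If $f$ is a filtration of $x\in\fS$ with $\mu(f)>0$, then $x$ has a filtration $f'$ with $\mu(f')\ge\mu(f)$ and $f'(0)\in\fS'$.
\end{defn}

\begin{thm}[{\cite[Thm.~B]{HL}}]\label{T:criterion}
Let $\cX$ be locally of finite type with affine diagonal over a Noetherian stack. Let $\mu$ be a $\bQ[\epsilon]$-linear combination of weights of line bundles, divided by a rational quadratic norm on graded points.
\begin{enumerate}
\item If $\mu$ is strictly $\Theta$-monotone and HN bounded, it defines a weak $\Theta$-stratification. In characteristic $0$ this is a $\Theta$-stratification.
\item Suppose in addition that the characteristic is $0$, that $\mu$ is strictly $S$-monotone, and that $\cX^{\rm ss}$ is quasi-compact. Then $\cX^{\rm ss}$ has a separated relative good moduli space of finite type. It is proper if the strata are well-ordered and $\cX$ satisfies the existence part of the valuative criterion for discrete valuation rings over the base.
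\end{enumerate}
\end{thm}

The theorem in \cite{HL} asks that on each torus $\mu$ be odd, be strictly quasi-concave where positive, and have a rational maximum. For a linear function divided by a Euclidean norm the first two properties are clear. The maximum lies on the ray dual to the first nonzero coefficient of the numerator.

\section{Monotonicity for the moduli of gauged maps}

\begin{thm}\label{T:monotone}
If the marking parameters are small, then $\mu$ is strictly $\Theta$-monotone and strictly $S$-monotone.
\end{thm}

We prove this after a lemma. For a vector bundle $F$ on $C_k\times\bP^1$, put $\Delta(F)=-\deg R\pi_*F$, where $\pi$ is the projection to $\bP^1$.

\begin{lem}\label{L:positive}
Suppose that $F|_{\Omega\times\bP^1}$ is pulled back from a dense open subset $\Omega\subset C_k$. Then $\Delta(F)\ge0$, and $\Delta(F)$ is unchanged when $F$ is twisted by a line bundle from $C_k$. For any $y\in C(k)$, every subbundle of $F|_{\{y\}\times\bP^1}$ has degree at most $\Delta(F)$.
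\end{lem}
\begin{proof}
Embed $F$ in a bundle $H$ pulled back from $C_k$, isomorphically over $\Omega$. Then $H/F$ is a sheaf on $D\times\bP^1$ for a finite subscheme $D\subset C_k$. So $\pi_*(H/F)$ is globally generated and is unchanged by twists. Its degree is $\Delta(F)$, which proves the first two claims. In the same way, $\pi_*(H/F(-y))$ is globally generated of degree $\Delta(F(-y))=\Delta(F)$. It contains $F|_{\{y\}\times\bP^1}$, and all its quotients have nonnegative degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:monotone}]
Let $\varphi$ be as in Definition~\ref{D:monotone}. It lands in some $\cM_e$. We may take $S=\cB=\Spec R$, and then $G$ has a faithful representation $W$. By (F1), $p\circ\varphi$ is an equivariant pair $(F,s)$ on $C_{Y^\circ}$.

\smallskip
\noindent\textit{Step 1: Extending the vector bundle.}
The direct image $\bar F$ of $F$ on the regular scheme $C_Y$ is coherent and reflexive. It is therefore free at the generic point of $C_\fo$, which has codimension two. For $m\gg0$, the sheaf $\bar F^\vee(m)$ is generated by homogeneous sections. Choose some that form a basis at that point. They give an equivariant map
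\[
\bar F\longrightarrow H=\bigoplus_i\cO_C(m)\langle a_i\rangle,
\]
where $\langle a_i\rangle$ is a twist by a character of $\Gm$. It is an isomorphism on an invariant open set $\Omega\subset C_Y$ that meets $C_\fo$. The only invariant open neighborhood of $\fo$ is $Y$, so $\Omega$ meets every fiber. Thus $F\to H$ is injective on the fibers over $Y^\circ$, and its cokernel defines a section of the relative Quot scheme of $H$ over $Y^\circ$.

Let $\Sigma$ be the normalization of the closure of this section. It is equivariant and projective over $Y$, and isomorphic to it over $Y^\circ$. The kernel $F'\subset H|_{C_\Sigma}$ of the universal quotient is flat over $\Sigma$ with torsion-free fibers, so it is a vector bundle. The quotient is flat over $\Sigma$ and vanishes on $\Omega_{Y^\circ}$, so $F'=H$ on $\Omega_\Sigma$.

\smallskip
\noindent\textit{Step 2: Extending the gauged map.}
By Hartogs' lemma, $s$ extends to a section of $H(A')$ over $\Omega$. Pulling back, we get a section of $F'(A')$ over $\Omega_\Sigma\cup C_{Y^\circ}$. The complement of this set is $(C_\fo\setminus\Omega)\times\Sigma_\fo$, which has codimension at least two in the normal scheme $C_\Sigma$. So the section extends again. We obtain $\Sigma/\Gm\to\cM(A/G)$, and
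\begin{equation}\label{E:constant}
\text{over $\Omega_\Sigma$ this family is equivariantly pulled back from $\Omega$.}
\end{equation}

By (F2), the stack $\cZ=\cM_e\times_{\cM(A/G)}\Sigma/\Gm$ is proper with finite diagonal over $\Sigma/\Gm$. The map $\varphi$ is a section over $Y^\circ$, and is therefore finite over $\cZ|_{Y^\circ}$. Let $\cW$ be the normalization of $\cZ$ in $Y^\circ/\Gm$. It is finite over $\cZ$ because $R$ is excellent. This gives (1) and the extension in (2).

By \eqref{E:constant}, the stabilizer of a point of $\cW$ acts on the generic fiber of $F'$ through its map to $\Gm$, with weights $a_i$. That map has finite kernel, so (2) holds unless all $a_i$ vanish. If they do, $H$ comes from $C_R$, and $\varphi$ factors through $\Quot_{H/C_R}\times_{\Bun_{\GL(W)}}\cM$, which has finite diagonal. A map from the normal stack $Y^\circ/\Gm$ to such a stack is determined by its restriction to $\{t\ne0\}=\Spec R$. So we are in the excluded trivial case.

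\smallskip
\noindent\textit{Step 3: The inequality.}
Consider a curve as in (3), and let $E$ be the resulting $G$-bundle on $C_k\times\bP^1$. By \eqref{E:constant}, the graded points at $0$ and $\infty$ have the same type, and hence the same norm. There is an integer $a>0$ such that $\wt_0L-\wt_\infty L=a\deg L$ for every equivariant line bundle $L$ on $\bP^1$. Lemma~\ref{L:positive} applies to $E(U)$ for every representation $U$ of $G_k$. Writing $\Delta_U=\Delta(E(U))$, we get
\[
\ell_U(\infty)-\ell_U(0)=a\Delta_U\ge0 .
\]
Since $\bP^1$ is simply connected, a component of $E/G_0$ has the form $C'\times\bP^1$. With this choice of $C'$, both $z$ and $\lambda$ are the same at $0$ and $\infty$. Lemma~\ref{L:linear}, applied over $k$, therefore gives
\begin{equation}\label{E:Delta}
\Delta_U=\sum_ic_i(U)\Delta_{\fg_i}.
\end{equation}

Write $L_j=\delta_j\phi_j^*\cO(1)$ for $0\le j\le n$, using Definition~\ref{D:small} when $j\ge1$. Then $\phi_j(u(p_j))$ is a line subbundle $\Lambda_j$ of $E(U_j)$ along $p_j$, and $\ell_j(\infty)-\ell_j(0)=-a\delta_j\deg\Lambda_j$. For $j=0$, the ambient bundle on $\bP^1_{k(C)}$ is trivial, so $\deg\Lambda_0\le0$. For $j\ge1$, the marking lies over a single point of $C_k$ by equivariance, so $\deg\Lambda_j\le\Delta_{U_j}$ by Lemma~\ref{L:positive}. Hence
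\[
\ell(\infty)-\ell(0)\ \ge\ a\sum_i\Big(c_i(V)-\sum_{j=1}^n\delta_jc_i(U_j)\Big)\Delta_{\fg_i}.
\]
The coefficients in parentheses are positive by smallness, and $\Delta_{\fg_i}\ge0$. If some $\Delta_{\fg_i}$ is positive, we are done.

Otherwise $\ell(\infty)\ge\ell(0)$, and $\Delta_W=0$ by \eqref{E:Delta}. But $\Delta_W$ is the degree of $\det\pi_*\big((H/F')(m')\big)$ for every $m'$, and for $m'\gg0$ this is Grothendieck's ample line bundle on the Quot scheme. So $\bP^1$ is contracted in $\Sigma$, and maps finitely to a fiber of $p$. Then $\cL(\epsilon)$ has positive degree on it, and again $\mu(\infty)>\mu(0)$.
\end{proof}

\begin{ex}[Large marking parameters]\label{E:counter}
Let $C=\bP^1_k$, $G=\SL_2$, $V=k^2$, $X=\bP(V)$ and $n=1$. Let $L_0$ be trivial, let $L_1=\delta\cO(1)$, and give the coroot norm $1$. The parameter is small if $\delta<1$. We show that for $\delta>1$, the invariant $\mu$ does not define a weak $\Theta$-stratification.

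A nontrivial filtration of a point determines a line subbundle $L\subset F=E(V)$. Every $L$ occurs, by Lemma~\ref{L:lift}. If the marking lies over $y\in C$, then
\[
\mu^0=2\deg L+\delta\quad\text{if }u(p_1)=L_y,\qquad\mu^0=2\deg L-\delta\quad\text{otherwise.}
\]
Consider the extensions $0\to\cO(-1)\to F_\tau\to\cO(1)\to0$, for $\tau\in\Ext^1(\cO(1),\cO(-1))=\bA^1$. The subbundle $\cO(-1)$ is a section of $\bP(F_\tau)$. Marking a fixed point $y$, we get a family $x_\tau$ in $\cM$.

For $\tau\ne0$ we have $F_\tau\cong\cO^2$, and the constant subbundle through $u(y)$ has $\mu^0=\delta$. For $\tau=0$, the subbundle $\cO(1)$ has $\mu^0=2-\delta$. Every other line subbundle of $F_0$ has degree at most $-1$, hence $\mu^0\le\delta-2$. As $\delta>1$, we can choose $c$ with $|\delta-2|<c<\delta$. Then $\cM_{\le c}$ contains $x_0$ and no other $x_\tau$, so it is not open.

The step of \cite{HF} that fails here is claim (a) in the proof in \cite[\S3.3]{HF}. A line bundle that is semiample on $X$ can have negative degree on a curve in $X/G$. This can happen when the bundle is modified at the marked point.
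\end{ex}

\section{HN boundedness}

\begin{thm}\label{T:HN}
The invariant $\mu$ is HN bounded.
\end{thm}

We first arrange that all the data can be read from one vector bundle.

\begin{context}\label{C:linear}
$S$ is affine and connected, $G_0$ is split, and $W$ is a faithful representation with the following properties.
\begin{enumerate}
\item $V$ and the trivial representation are direct summands of $W$.
\item There are an equivariant closed embedding $A\subset W$ and equivariant maps $\phi_j:X\to\bP(W)$ with $L_j=\delta_j\phi_j^*\cO(1)$, where $\delta_j\in\bQ_{\ge0}$ and $0\le j\le n$.
\item There is an integer $m>0$ with $c_i(W)=m\,c_i(V)$ for all $i$.
\end{enumerate}
\end{context}

Boundedness can be checked after a surjective base change of finite type, and such a base change puts us in finitely many copies of this context. Indeed, a splitting of $G_0$ and a faithful $W_0$ satisfying (1) and (2) exist over a finite extension of the residue field at a generic point of $S$. They spread out, and we use Noetherian induction. To get (3), choose $m',m>0$ so that all $n_i=mc_i(V)-m'c_i(W_0)$ are nonnegative integers, and take $W=W_0^{\oplus m'}\oplus\bigoplus_i\fg_i^{\oplus n_i}$. We assume Context~\ref{C:linear} for the rest of this section.

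Fix $x\in\cM_e(k)$ and put $F=E(W)$. The point $u(p_j)$ gives a line $\Lambda_j$ in a fiber of $F$. A filtration $h$ of $p(x)$ of type $\lambda\in N$ induces a filtration $F^{\ge i}$, whose jumps are the numbers $\langle\beta,\lambda\rangle$ for the weights $\beta$ of $W$. Put
\begin{equation}\label{E:ell}
\ell(h)=\ell_V(h)+\sum_{j=0}^n\delta_j\max\{i:\Lambda_j\subset F^{\ge i}\}.
\end{equation}
If $f$ is a filtration of $x$, then $\ell(f)=\ell(p\circ f)$, because the maximum is the weight of the limit of $\Lambda_j$. By (3) and Lemma~\ref{L:linear}, $m\ell_V-\ell_W=m(z,\lambda)_V-(z,\lambda)_W$. So there is a constant $c_e$, independent of $x\in\cM_e$ and $h$, such that
\begin{equation}\label{E:error}
|m\,\ell(h)-\ell_W(h)|\le c_e\|h\|.
\end{equation}
If the jumps are $i_1>\dots>i_r$, we call the subbundles $F_a=F^{\ge i_a}$ the \emph{flag} of $h$. Summation by parts gives
\begin{equation}\label{E:Abel}
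\ell_W(h)=\sum_{a<r}(i_a-i_{a+1})\deg F_a+i_r\deg F .
\end{equation}

For $\lambda\in N_\bR$, define
\[
\sigma_\lambda=\{w\in N_\bR:\ \langle\beta,\lambda\rangle\ge\langle\beta',\lambda\rangle\Rightarrow\langle\beta,w\rangle\ge\langle\beta',w\rangle\text{ for all weights $\beta,\beta'$ of $W$}\}.
\]
These are the closed faces of a rational hyperplane arrangement, so there are finitely many. If $w\in\sigma_\lambda$, then $\sigma_w\subset\sigma_\lambda$. The relative interior of a face $\sigma$ is $\sigma^\circ=\{w:\sigma_w=\sigma\}$. Choose once and for all a point $w_\sigma\in\sigma^\circ\cap N$ for each face.

\begin{lem}\label{L:reweight}
Let $h$ be a filtration of $p(x)$ of type $\lambda$. For each $w\in\sigma_\lambda\cap N$ there is a filtration $h_w$ of $p(x)$ of type $w$, with $h_\lambda=h$. The flag of $h_w$ depends only on $\sigma_w$, and $w\mapsto\ell(h_w)$ is the restriction of a linear function.
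\end{lem}
\begin{proof}
Let $F_\bullet$ be the flag of $h$, and choose weights $\beta_a$ with $\langle\beta_a,\lambda\rangle=i_a$. On $\sigma_\lambda$ we have $\beta_1\ge\dots\ge\beta_r$, and each weight of $W$ agrees with one of the $\beta_a$. Give $F_a/F_{a-1}$ the new weight $\langle\beta_a,w\rangle$. This is a filtration of $F$; let $\cF$ be its Rees bundle on $C_k\times\bA^1$. We must show that the section of $\cF(A')$ defined by $s$ over $t\ne0$ extends.

By Hartogs' lemma, we can check this over an algebraic closure $K$ of $k(C)$. Trivialize $E_K$ so that $h$ is given by $\lambda$. Then $\cF_K$ is the filtration of $W_K$ defined by the cocharacter $w$ of $G$. The section is a point of $A(K)\subset W_K$ with a limit under $\lambda$, so all its weights satisfy $\langle\beta,\lambda\rangle\ge0$. Since $0$ is a weight of $W$, they satisfy $\langle\beta,w\rangle\ge0$. So the point has a limit under $w$, which is the required extension.

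The claim about flags is clear. For linearity, the filtration of the summand $E(V)$ is obtained by intersecting with that of $F$, so $\ell_V(h_w)$ is a fixed combination of the $\langle\beta_a,w\rangle$. The $j$-th maximum in \eqref{E:ell} is $\langle\beta_a,w\rangle$, where $a$ is the least index with $\Lambda_j\subset F_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:HN}]
Let $\fS$ be bounded, so that $\fS\subset\cM_e$ for some $e$. All bounds below depend only on $\fS$. For $x\in\fS$, the degree of $F$ is bounded and the degrees of its subsheaves are bounded above. By \eqref{E:error} and \eqref{E:Abel}, there is a constant $c$ with $\ell(h)\le c\|h\|$ for every filtration $h$ of $p(x)$.

Let $f$ be a filtration of $x\in\fS$ of type $\lambda$ with $\mu(f)>0$. Apply Lemma~\ref{L:reweight} to $h=p\circ f$, and call the resulting linear function $l$. Let $M$ be the maximum of $l(w)/\|w\|$ on $\sigma_\lambda\setminus0$. Then $0\le\mu^0(f)\le M\le c$. Let $v$ attain the maximum, taking $v=\lambda$ if possible, and put $\sigma=\sigma_v$.

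If $v=\lambda$, put $f'=f$. Otherwise $M>\mu^0(f)$. In that case choose $w\in\sigma^\circ\cap N$ with direction so close to that of $v$ that $l(w)/\|w\|>\mu^0(f)$, and let $f'$ lift a multiple of $h_w$ (Lemma~\ref{L:lift}). In both cases $\mu(f')\ge\mu(f)$, and $f'$ has the same flag $F_\bullet$ as $h_{w_\sigma}$.

Since $v\in\sigma^\circ$, we have $v-\tau w_\sigma\in\sigma\subset\sigma_\lambda$ for small $\tau>0$. Therefore
\[
M\|v\|-\tau\,l(w_\sigma)=l(v-\tau w_\sigma)\le M\|v-\tau w_\sigma\|\le M\|v\|+\tau M\|w_\sigma\|,
\]
and so $l(w_\sigma)\ge-c\|w_\sigma\|$. There are only finitely many $w_\sigma$, so \eqref{E:error} shows that $\ell_W(h_{w_\sigma})$ is bounded below. In the expression \eqref{E:Abel} for it, the coefficients belong to a finite set, the differences $i_a-i_{a+1}$ are positive, and each $\deg F_a$ is bounded above. Hence each $\deg F_a$ is bounded below too.

A subsheaf of $F_a/F_{a-1}$ has the form $F''/F_{a-1}$ with $F''\subset F$, so its degree is bounded above. By (F3), the bundles $\bigoplus_aF_a/F_{a-1}$ form a bounded set. They underlie the points $f'(0)\in\cM_e$, and $\cM_e\to\Bun_{\GL(W)}$ is of finite type. So the points $f'(0)$ are bounded.
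\end{proof}

\section{The \texorpdfstring{$\Theta$}{Theta}-stratification}

Part (1) of Theorem~\ref{T:main} follows from Theorems~\ref{T:criterion}, \ref{T:monotone} and~\ref{T:HN}. In the rest of the paper, $S$ is a $\bQ$-scheme.

\subsection{Boundedness of the strata}

\begin{prop}\label{P:bounded}
For every $e$ and every real $\gamma\ge0$, the set $\cM_e\cap\cM_{\le\gamma}$ is bounded.
\end{prop}
\begin{proof}
We may assume Context~\ref{C:linear}. Let $x$ be a $k$-point of this set, and write $p(x)=(F,s)$. Put $q=(\rk W)!$, and weight the Harder--Narasimhan filtration of $F$ so that $\gr^iF$ is semistable of slope $i/q$.

Embed $A'_k$ as a closed subscheme of a representation $U$ of $\GL(W_k)$. This is a direct summand of a sum of tensor products of copies of $W_k$ and $W_k^\vee$. In characteristic $0$, tensor products of semistable bundles are semistable \cite[Thm.~3.1.4]{HuL}. Hence $\gr^iF(U)$ is semistable of slope $i/q$, and has no sections if $i<0$. It follows that $s$ lies in $F(U)^{\ge0}$, so we have a filtration $h$ of $p(x)$. Let $\lambda\in N$ be its type.

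By Lemma~\ref{L:lift}, $\ell(h)\le\gamma\|\lambda\|$. Together with \eqref{E:error}, this gives
\[
\frac1q(\lambda,\lambda)_W=\sum_ii\cdot\frac iq\rk\gr^iF=\ell_W(h)\le(m\gamma+c_e)\|\lambda\| .
\]
The form $(\,,)_W$ is positive definite, so $\lambda$ is bounded. So are the Harder--Narasimhan slopes $\langle\beta,\lambda\rangle/q$ of $F$. Thus $F$ is bounded by (F3), and hence so is $x$.
\end{proof}

\subsection{Completeness and moduli spaces}

\begin{prop}\label{P:complete}
The morphism $\cM\to\cH$ satisfies the existence part of the valuative criterion for discrete valuation rings.
\end{prop}

We use the following form of Kempf's theorem \cite[Thm.~4.2]{Ke}. Let $\kappa$ be a perfect field, and let $\bar v\ne0$ lie in the null cone of a representation of $\GL_{r,\kappa}$. Then $\kappa^r$ has a $\bZ$-weighted flag such that every cocharacter splitting it drives $\bar v$ to $0$. This flag is preserved by the stabilizer in $\GL_r(\bar\kappa)$ of the line through $\bar v$.

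\begin{lem}\label{L:lattice}
Let $O\supset\bQ$ be a discrete valuation ring with uniformizer $\varpi$, fraction field $\Phi$ and residue field $\kappa$. Let $U$ be a representation of $\GL_{r,\bQ}$, and suppose that all invariant polynomials on $U$ take values in $O$ at $v\in U_\Phi$. Then, for some $m$, an element of $\GL_r(\Phi(\varpi^{1/m}))$ carries $v$ into $U\otimes O[\varpi^{1/m}]$.
\end{lem}
\begin{proof}
For $g\in\GL_r(\Phi)$ and $w\in\bQ^r$, let $\varpi^w$ be the diagonal matrix with entries $\varpi^{w_i}$, and put
\[
\nu(g,w)=\val(\varpi^wgv)=\min_\beta\big(\val(gv)_\beta+\langle\beta,w\rangle\big).
\]
Suppose that $\nu(g,w)<0$ always. For fixed $g$, maximizing over $w$ is a bounded linear program. Its constant terms are integers, and its matrix belongs to a finite list. So the maximum is attained at a rational point, and its denominator is bounded independently of $g$. Hence $\nu$ attains a global maximum $\nu_0<0$. After translating $v$, we may assume that it does so at $(1,w)$. Choose $m$ with $mw\in\bZ^r$.

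The vector $v'=\varpi^{-\nu_0}\varpi^wv$ is integral, with nonzero reduction $\bar v\in U_\kappa$. For a homogeneous invariant $P$ of positive degree, $P(v')=\varpi^{-\nu_0\deg P}P(v)$ reduces to $0$. So $\bar v$ is in the null cone. Its weights satisfy $\langle\beta,w\rangle\equiv\nu_0\bmod\bZ$, so its line is fixed by the image of the $m$-th roots of unity under $mw$. Kempf's flag is therefore compatible with the grading of $\kappa^r$ by the classes $w_i\bmod\bZ$, and has a homogeneous splitting.

Let $L\subset\GL_r$ be the subgroup that preserves this grading. We have found $\bar y\in L(\kappa)$ and $w'\in\bZ^r$ such that all weights of $\bar y\bar v$ are positive on $w'$. Lift $\bar y$ to $y\in L(O)$. Then $g=\varpi^{-w}y\varpi^w$ lies in $\GL_r(\Phi)$, and for small rational $\tau>0$,
\[
\nu(g,w+\tau w')=\nu_0+\val(\varpi^{\tau w'}yv')>\nu_0 .
\]
This is a contradiction.
\end{proof}

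\begin{proof}[Proof of Proposition~\ref{P:complete}]
By (F2), it is enough to treat $\cM(A/G)$. Let $R$ be a discrete valuation ring over $\cH$, with uniformizer $\varpi$ and fraction field $K$. Write $A_R/G_R=A'/\GL_r$, with $A'$ closed in $U_R$ for a representation $U$ over $\bQ$. Let $(F,s)$ be a $K$-point compatible with the $R$-point of $\cH$. Invariants commute with base change in characteristic $0$, so the invariant polynomials on $U$ take values in $R$ on $s$.

The local ring $O$ of $C_R$ at the generic point of the special fiber has uniformizer $\varpi$. By Lemma~\ref{L:lattice}, after replacing $R$ by $R[\varpi^{1/m}]$ we can extend $F$ over this point so that $s$ is regular there. The pair is then defined outside finitely many closed points of the regular surface $C_R$. The reflexive extension of $F$ is a vector bundle, and $s$ extends by Hartogs' lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
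The morphism $\cH\to\cB$ is affine and of finite type \cite[Thm.~6.3.3]{Al}. So filtrations, monotonicity and HN boundedness are unaffected if we take $\cH$ as the base. By Proposition~\ref{P:bounded}, each $\cM_e\cap\cM_{\le\gamma}$ is Noetherian. In particular $\cM_e^{\rm ss}$ is quasi-compact. A partition of a Noetherian stack into locally closed subsets is finite, so the strata of $\cM_e$ are well-ordered. By Theorem~\ref{T:monotone} and Proposition~\ref{P:complete}, Theorem~\ref{T:criterion}(2) applies to $\cM_e\to\cH$. Thus $\cM_e^{\rm ss}$ has a good moduli space that is proper over $\cH$. The $\cM_e$ are open and closed and exhaust $\cM$, which gives the claim.
\end{proof}

\subsection{Centers of the unstable strata}\label{S:centers}

\begin{proof}[Proof of Theorem~\ref{T:main}(3)]
We may assume that $S$ is connected. A $\Gm$-action on a $G$-bundle over a connected scheme amounts to a reduction to $L_\lambda$, for a unique dominant $\lambda\in N$ \cite[Thm.~1.4.8]{HL}. Hence
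\[
\Grad(\cM)=\bigsqcup_\lambda\cM(X^\lambda/L_\lambda).
\]
Let $\cN\subset\cM(X^\lambda/L_\lambda)$ be a connected component on which $\mu$ has a constant value $c>0$. Put
\[
\chi'=\chi-\frac c{\|\lambda\|}(\lambda,-)_b .
\]
This is a rational character of $L_\lambda$, since $c/\|\lambda\|=\ell/\|\lambda\|^2$ is rational. Let $g\in\cN(k)$ have underlying point $x$. We claim that the split filtration of $g$ is an HN filtration of $x$ if and only if $g$ is $\chi'$-semistable.

A filtration $h$ of $g$ in $\cN$ is a map $\Theta\times B\Gm\to\cM$. Let $w\in N$ be its type as a cocharacter of $L_\lambda$. Semistability means that for all $h$,
\begin{equation}\label{E:center}
\ell(h)\le c\,(\lambda,w)_b/\|\lambda\| .
\end{equation}
Suppose that the split filtration is an HN filtration. Restrict $h$ along the map $\Theta\to\Theta\times B\Gm$ whose second component has degree $j$. This is a filtration of $x$ of type $w+j\lambda$, so
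\[
\ell(h)+jc\|\lambda\|\le c\|w+j\lambda\| .
\]
Letting $j\to\infty$ gives \eqref{E:center}.

Conversely, suppose that \eqref{E:center} holds. The point $x$ is unstable, and its stratum $\cS\subset\Filt(\cM)$ is a locally closed substack of $\cM$. So $g:B\Gm\to\cM$ factors through $\cS$. This says that the HN filtration of $x$ comes from a filtration $h$ of $g$. By \eqref{E:center} and the Cauchy--Schwarz inequality, $\mu(h)\le c$. So the split filtration is optimal, and the claim is proved.

The center of $\cS_c$ is open and closed in the locus of graded points whose split filtration is an HN filtration with $\mu=c$. By the claim, its connected components are connected components of the stacks $\cN^{\rm ss}$. By part (2), they have good moduli spaces that are proper over $(X^\lambda\git L_\lambda)\times_S\cB$.

It remains to see that $X^\lambda\git L_\lambda\to X\git G$ is finite. Locally on $S$, we can embed $X$ in a representation defined over $\bQ$, so it is enough to treat that representation. Luna's theorem \cite{Lu} says that $X^\Gamma\git N_G(\Gamma)\to X\git G$ is finite for a reductive subgroup $\Gamma$. We take $\Gamma=\lambda(\Gm)$, and note that $L_\lambda$ has finite index in its normalizer.
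\end{proof}

\begin{thebibliography}{CGLLZ}

\bibitem[AO]{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristic}, Contemp. Math. \textbf{276} (2001); arXiv:math/9808074.

\bibitem[Al]{Al} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014).

\bibitem[AH]{AH} J.~Alper and D.~Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.

\bibitem[BM]{BM} K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996).

\bibitem[BIS]{BIS} D.~Bejleri, G.~Inchiostro and M.~Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[CGLLZ]{CGLLZ} H.-L.~Chang, S.~Guo, J.~Li, W.-P.~Li and Y.~Zhou, \emph{A boundedness theorem for principal bundles on curves}, arXiv:2312.11197.

\bibitem[CW]{CW} K.~Chen and Z.~Wang, \emph{Gross--Prasad conjecture in geometric Langlands}, arXiv:2610.36377.

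\bibitem[Co]{Co} M.~Cornalba, \emph{A simple proof of the projectivity of Kontsevich's space of maps}, notes.

\bibitem[DI]{DI} A.~Di~Lorenzo and G.~Inchiostro, \emph{Degenerations of twisted maps to algebraic stacks}, preprint (2022).

\bibitem[GFZ]{GFZ} T.~L.~G\'omez, A.~Fernandez Herrero and A.~Zamora, \emph{The moduli stack of principal $\rho$-sheaves and Gieseker--Harder--Narasimhan filtrations}, arXiv:2107.03918.

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[HF]{HF} D.~Halpern-Leistner and A.~Fernandez Herrero, \emph{The structure of the moduli of gauged maps from a smooth curve}, arXiv:2305.09632. References are to the version of May 2023.

\bibitem[HFJ]{HFJ} D.~Halpern-Leistner, A.~Fernandez Herrero and T.~Jones, \emph{Moduli spaces of sheaves via affine Grassmannians}, J. Reine Angew. Math. (2024).

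\bibitem[He]{He} J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications to $\mathcal G$-bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[HuL]{HuL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997).

\bibitem[La]{La} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem[Lu]{Lu} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975).

\bibitem[RR]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984).

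\bibitem[Sch]{Sch} A.~Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, European Mathematical Society, 2008.

\end{thebibliography}
\end{document}
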